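\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rg}{\langle r^2\rangle_{\rm grav}}
\newcommand{\rF}{\langle r^2\rangle_{F}}
\newcommand{\rC}{\langle r^2\rangle_{\rm C}}

\title{Sharp Bounds on Meson Gravitational Form Factors in AdS/QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mesons have been found to be smaller gravitationally than electromagnetically in particular holographic models of QCD. We show that this follows from the null energy condition in the bulk. For any warp factor obeying that condition, and a constant bulk gauge coupling, every charged isovector meson has $\rg\le\frac12\rF$, where $F$ is its charge form factor. The $2k$-th moments of its transverse momentum and charge densities have ratio at most $2^{-k}$. All these constants are optimal, even for the lightest vector meson, for which we also prove $\rg\ge\frac14\rF$. The gravitational form factor lies above $F$ at every spacelike momentum, and every disc about the center of the meson holds at least as large a share of its momentum as of its charge. We also find the optimal constants for a running bulk coupling, and extend the bounds to soft-wall, Sakai--Sugimoto and Einstein-dilaton models.
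\end{abstract}

\section{INTRODUCTION}

Carlson, reviewing form factors in AdS/QCD~\cite{Carlson}, singled out the finding that a meson looks smaller to a graviton than to a photon. In the hard-wall model the $\rho$ has a mean square gravitational radius of $0.21$~fm$^2$~\cite{ACvector} and a mean square charge radius of $0.53$~fm$^2$~\cite{GR}. The hard wall is a crude model of confinement, so one would like to know how much of this difference belongs to the model and how much to holography itself.

The evidence so far comes from evaluating models one at a time. There are results for axial and pseudoscalar mesons~\cite{ACaxial,BdT}, for the kaon~\cite{kaon}, and for transverse densities in the hard- and soft-wall models~\cite{ACdens}. Form factors have also been computed in the Sakai--Sugimoto model~\cite{Fujii}, in Einstein-dilaton backgrounds~\cite{BB} and in V-QCD~\cite{Hipp}. The closest general statement we know of is not holographic. Raya {\it et al.}~\cite{Raya} and Xu {\it et al.}~\cite{Xu} showed that a pion with a factorized two-body light-front wave function has its gravitational form factor above its charge form factor. Xu {\it et al.}\ also find the ratio of the radii to lie between $1/\sqrt2$ and $1$. We know of no bound that holds across holographic backgrounds.

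Our goal is to supply such bounds, with the best constants. The central one is
\be
\frac{r_{\rm grav}}{r_F}\le\frac1{\sqrt2}
\ee
for all states in all backgrounds that obey the null energy condition and have a constant gauge coupling. The graviton and the photon turn out to average over the same positive density in the fifth dimension. Their profile functions are Laplace transforms of the times that two diffusing particles take to reach the boundary. The energy condition makes the mean time for the graviton at most half of that for the photon.

We work, as in Ref.~\cite{Carlson}, with a classical two-derivative bulk action. The gravitational radius always means the one given by the slope of the form factor $A$. It differs from the Breit-frame energy radius, which involves the $D$-term. We first describe the models and the observables, and then turn to the form factors.

\section{DEFINITIONS}

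The Einstein-frame metric is
\be
ds^2=\frac1{\zeta(z)^2}\left(dx_\mu dx^\mu-dz^2\right),\qquad 0<z<z_0\le\infty ,
\ee
with $\zeta(0)=0$ and $\zeta'(0)=1$. Pure AdS has $\zeta=z$. On the null vector $\partial_t+\partial_z$ the Ricci tensor equals $3\zeta''/\zeta$, so the null energy condition (NEC) reads
\be
\zeta''\ge0 .
\ee
This is the condition behind the holographic $c$-theorem~\cite{FGPW}. It holds for any background supported by scalars with positive kinetic terms.

The flavor sector is an $SU(2)_L\times SU(2)_R$ Yang--Mills theory minimally coupled to scalars, as in Ref.~\cite{EKSS}. We let the Yang--Mills term carry a factor $Z(z)>0$, which represents a running bulk coupling. The masses, positive kinetic factors and isospin-preserving background values of the scalars may be arbitrary functions of $z$. There are no kinetic terms localized on a wall.

The transverse-traceless graviton obeys the massless scalar equation~\cite{DFGK}. It and the vector field then feel the background only through the weights
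\be
w_T=\zeta^{-3},\qquad w_V=Z/\zeta .
\ee
We assume that both weights are positive and twice continuously differentiable on $(0,z_0)$, non-increasing near $z=0$, and integrable at $z_0$. Fields obey a Neumann condition at a wall $z=L$. In a hard-wall model $L=z_0$. If $z_0$ is singular or infinite we take the limit $L\to z_0$, which selects the solution with no flux at $z_0$.

Our upper bounds depend on one property of the weights. Define
\be
R(z)=\frac{w_V(z)}{w_T(z)},\qquad S(z)=\int_0^z\frac{dy}{w_V(y)} .
\ee
We say that a model {\it has constant} $c$ if
\be\label{cond}
R/S^{\nu}\ \text{ is non-decreasing for some }\nu\ge0,\qquad c=\frac1{1+\nu}.
\ee
Since $S$ increases, $R$ is then non-decreasing too.

There is a simple test for this. Use $t=\ln\zeta$ as the coordinate, and let $\gamma=-d\ln Z/dt$ measure the running of the coupling. From $R=Z\zeta^2$ and $dS/dt=\zeta^2/(Z\zeta')$ we get
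\be\label{test}
\frac{d\ln R}{dt}=2-\gamma,\qquad
\frac{d}{dt}\ln\frac{dS}{dt}=2+\gamma-\frac{\zeta\zeta''}{\zeta'^2}.
\ee
Suppose that the first expression is everywhere at least $\delta\ge0$ and the second at most $\alpha>0$. Then $\dot S(t')\ge\dot S(t)e^{-\alpha(t-t')}$ for $t'<t$, where $\dot S=dS/dt$. Integrating over $t'$ from $-\infty$ gives $d\ln S/dt\le\alpha$. Hence (\ref{cond}) holds with $\nu=\delta/\alpha$.

If the NEC holds and $\gamma(z)\le\gamma_0$, with $0\le\gamma_0\le2$, we may take $\delta=2-\gamma_0$ and $\alpha=2+\gamma_0$. Thus
\be\label{cnec}
c=\frac{2+\gamma_0}{4},\qquad\text{and in particular}\quad c=\frac12\ \text{ for constant }Z .
\ee

\section{THE AdS/QCD CORRESPONDENCE}

The correspondence gives a matrix element of the stress tensor or of a current as a cubic vertex of the 5D action. Two legs are normalizable meson modes, and the third is a non-normalizable solution fixed by the boundary source.

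We choose null sources, as is familiar from light-front physics and from Ref.~\cite{HM}. Let $n$ be a null four-vector, write $p^+=n\cdot p$, and take the momentum transfer to have $q^+=0$ and $q^2=-Q^2$. The probes are
\be\label{probes}
\delta g_{\mu\nu}=\zeta^{-2}\,n_\mu n_\nu\,h,\quad h\propto{\cal H}(Q,z)e^{-iq\cdot x};
\qquad
V^3_\mu=n_\mu\,v,\quad v\propto V(Q,z)e^{-iq\cdot x}.
\ee
Both are transverse and the first is traceless, so neither mixes with scalar fluctuations. For a positively charged isovector meson of light-front helicity $\lambda$ they measure
\be
\langle p',\lambda|T^{++}|p,\lambda\rangle=2(p^+)^2A(Q^2),\qquad
\langle p',\lambda|J^{+}|p,\lambda\rangle=2p^+F(Q^2).
\ee
The isoscalar part of the electromagnetic current drops out by $G$ parity.

The two-dimensional Fourier transforms of $A$ and $F$ are the densities of $p^+$ and of charge at impact parameter $b$~\cite{Burkardt,ACdens}. We denote their moments by $\langle b^{2k}\rangle_{\rm grav}$ and $\langle b^{2k}\rangle_F$. The radii are
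\be
\rg=-6\,\frac{dA}{dQ^2}\Big|_{0},\qquad \rF=-6\,\frac{dF}{dQ^2}\Big|_{0}.
\ee
For the pion, $\rF$ is the usual charge radius. For a vector meson of mass $m$ and helicity $\pm1$, $A$ is the form factor of Ref.~\cite{Carlson}. The Yang--Mills vertex gives $G_C=(1-Q^2/6m^2)F$~\cite{GR,BB}, so the charge radius quoted in Ref.~\cite{Carlson} is
\be\label{rc}
\rC=\rF+\frac1{m^2}.
\ee

\section{APPLICATION TO FORM FACTORS}

We first compare the two profile functions point by point. We then show that the comparison survives the average over the meson.

\subsection{Two-point Functions}

Each profile function solves
\be\label{profile}
(wf')'=Q^2wf,\qquad f(0)=1,\qquad f'(L)=0,
\ee
with $f={\cal H}$ for $w=w_T$ and $f=V$ for $w=w_V$. Integrating twice gives $f=1-Q^2Gf$, where
\be\label{green}
(Gf)(z)=\int_0^L G(z,x)f(x)\,dx,\qquad
G(z,x)=w(x)\int_0^{\min(z,x)}\frac{dy}{w(y)} .
\ee
The kernel is positive. It does not depend on $L$, and it is bounded when $L$ is a regular point.

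{\it Comparing the kernels.} Assume (\ref{cond}) and put $a=\min(z,x)$. We have $dy/w_T=R\,dS$, and $R(y)\le R(a)[S(y)/S(a)]^\nu$ for $y\le a$. Therefore
\be\label{kernel}
G_T(z,x)=\frac{w_V(x)}{R(x)}\int_0^{S(a)}R\,dS
\le \frac{R(a)}{R(x)}\,\frac{w_V(x)S(a)}{1+\nu}
\le c\,G_V(z,x).
\ee

{\it Profile functions as Laplace transforms.} We use a standard representation from the theory of diffusions~\cite{KT}. Let a particle start at $z$ and move according to
\be
dz_s=\beta(z_s)\,ds+\sqrt2\,d\xi_s,\qquad \beta=w'/w,
\ee
with reflection at $L$, where $\xi_s$ is a Brownian motion. Let $\tau_\epsilon$ be the time at which it first reaches $\epsilon$, and let $\tau=\lim_{\epsilon\to0}\tau_\epsilon$.

By It\^o's formula and (\ref{profile}), $e^{-Q^2s}f(z_s)$ is a bounded martingale up to time $\tau_\epsilon$. So $f(z)=f(\epsilon)\,\mathbb E_z e^{-Q^2\tau_\epsilon}$. Letting $\epsilon\to0$ gives the first of
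\be\label{laplace}
f(Q,z)=\mathbb E_z\,e^{-Q^2\tau},\qquad
\mathbb E_z\,\tau^k=k!\,(G^k1)(z).
\ee
The second follows by comparison with the series $f=\sum_k(-Q^2)^kG^k1$, which converges for small $Q^2$.

{\it Comparing the times.} Because $R$ is non-decreasing, $\beta_T=\beta_V-R'/R\le\beta_V$. Following the usual comparison argument~\cite{IW}, start the two particles at the same point and drive them with the same noise. Let $D=z^T_s-z^V_s$.

Whenever $D>0$, the vector particle is away from the wall, and reflection of the tensor particle can only lower $D$. So at such times, as long as both particles are in $[\epsilon,L]$,
\be
dD\le\big[\beta_V(z_s^T)-\beta_V(z_s^V)\big]ds\le C D\,ds ,
\ee
where $C$ is a Lipschitz constant for $\beta_V$ on that interval. By Gronwall's inequality $D$ never becomes positive. The tensor particle therefore reaches $\epsilon$ no later than the vector particle, and
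\be\label{order}
\tau_T\le\tau_V .
\ee

The same argument shows that each $\tau$ increases with $L$. Equations (\ref{laplace}) and (\ref{order}) thus pass to the limit $L\to z_0$ by monotone convergence. The limiting times are finite, since $\mathbb E_z\tau=\int_0^z dy\,w(y)^{-1}\int_y^{z_0}w<\infty$.

\subsection{Three-point Functions}

It is known for the hard wall that $A$ and $F$ involve the same meson density~\cite{ACvector,ACaxial,ACdens}. We need this for all backgrounds and helicities, and it is easiest to see in light-cone gauge.

Let $B_M$ be the charged component of the vector or axial field, $\pi$ the charged pseudoscalar, and $\chi$ any other charged scalar. Absorb the constant $1/g_5^2$ into $w_V$. The terms in the Lagrangian density that are quadratic in these fields and can couple to the probes are
\be\label{lag}
-\frac{w_V}{2}\,B^*_{MN}B^{MN}+U_\pi\,|D_M\pi-B_M|^2+U_\chi\,|D_M\chi|^2
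+\text{const}\times i\,w_V V^{3\,MN}B_M^*B_N .
\ee
Here $D_M=\partial_M-ivn_M$ and $B_{MN}=D_MB_N-D_NB_M$. The factors $U_\pi(z)$ and $U_\chi(z)$ are non-negative, and the $U_\pi$ term is absent in the vector sector. Indices are raised with $\eta^{MN}-h\,n^Mn^N$. The probe leaves $\det g$ unchanged, so scalar mass terms do not couple to it.

The cubic vertex is gauge invariant when its legs solve the linear equations. Since $p^+\neq0$, we may put both meson modes in the gauge $n\cdot B=0$. The last term of (\ref{lag}) then vanishes, because $V^{3\,MN}=n^N\partial^Mv-n^M\partial^Nv$. For modes proportional to $e^{-ip\cdot x}$ we also have
\be
n^MB_{MN}=-ip^+B_N,\qquad n^M(D_M\pi-B_M)=-ip^+\pi,\qquad n^MD_M\chi=-ip^+\chi ,
\ee
and $B_N^*B^N=-|B_\perp|^2-|B_z|^2$.

The initial and final modes differ by a transverse light-front boost. In this gauge the boost leaves the $z$ profiles of $B_\perp$, $B_z$, $\pi$ and $\chi$ unchanged. Apart from plane-wave factors, the part of (\ref{lag}) linear in the probes is therefore
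\be
\big[-(p^+)^2h+2p^+v\big]\,\varrho(z),\qquad
\varrho=w_V\big(|B_\perp|^2+|B_z|^2\big)+U_\pi|\pi|^2+U_\chi|\chi|^2\ge0 .
\ee
Comparing with the source terms $-\frac12hT^{++}+vJ^+$, we obtain
\be\label{AF}
A(Q^2)=\int_0^{z_0}dz\,\varrho(z)\,{\cal H}(Q,z),\qquad
F(Q^2)=\int_0^{z_0}dz\,\varrho(z)\,V(Q,z).
\ee
Unit charge fixes $\int\varrho\,dz=1$.

A vector meson with wave function $\psi(z)$ has $\varrho=w_V\psi^2$ for helicity $\pm1$, which reproduces the formula of Ref.~\cite{Carlson}. For helicity $0$ it has $\varrho=w_V\psi'^2/m^2$.

\subsection{Form-Factor Results}

Draw the starting point of the diffusions from the probability density $\varrho$, and let angle brackets include this average. Equations (\ref{laplace}) and (\ref{AF}) become
\be
A(Q^2)=\big\langle e^{-Q^2\tau_T}\big\rangle,\qquad F(Q^2)=\big\langle e^{-Q^2\tau_V}\big\rangle .
\ee
The Fourier transform of $e^{-Q^2\tau}$ is $e^{-b^2/4\tau}/4\pi\tau$. Both transverse densities are thus positive mixtures of Gaussians. The fraction of either density that lies outside radius $b$ is $\langle e^{-b^2/4\tau}\rangle$, and
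\be
\langle r^2\rangle=6\langle\tau\rangle,\qquad
\langle b^{2k}\rangle=4^kk!\,\langle\tau^k\rangle=4^k(k!)^2\int\varrho\,G^k1\,dz .
\ee

Now apply (\ref{order}) to the form factors and the outside fractions. Apply (\ref{kernel}) $k$ times to the moments, which is allowed because the kernels are positive. Finally, use Jensen's inequality $A\ge e^{-Q^2\langle\tau_T\rangle}$. This proves the following.

\medskip\noindent{\bf Result 1.} {\it In a model with constant $c$, every normalizable charged isovector meson, in every helicity state, satisfies}
\begin{gather}
\rg\le c\,\rF,\qquad
\langle b^{2k}\rangle_{\rm grav}\le c^{\,k}\,\langle b^{2k}\rangle_F\quad(k=1,2,\dots),\label{moments}\\
A(Q^2)\ge F(Q^2),\qquad A(Q^2)\ge\exp\!\big(-c\,\rF\,Q^2/6\big)\quad\text{\it for all }Q^2\ge0 .\label{allQ}
\end{gather}
{\it Every disc $|{\bf b}|<b_0$ contains at least as large a fraction of the momentum $p^+$ as of the charge. Under the NEC one may take $c=(2+\gamma_0)/4$, which is $1/2$ for a constant gauge coupling.}
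\medskip

For vector mesons, (\ref{rc}) turns the first bound into $\rg\le c\,(\rC-1/m^2)$.

\subsection{Optimality of the Constants}

To approach equality in (\ref{moments}) we make the particles cross many AdS regions in turn. Each time then becomes a sum of many independent pieces and concentrates about its mean.

Fix $\gamma_0\in[0,2]$, an integer $N$, and a length $\ell\ge1$ to be chosen below. Put a hard wall at $z_0=N+\ell$. Divide the interval into $I_j=(j,j+1)$ for $0\le j<N$, and $I_N=(N,z_0)$. Take
\be
\zeta(z)=z+\sum_{j=1}^N\Lambda^j\sigma_\Lambda(z-j),\qquad Z=(1+\zeta)^{-\gamma_0}.
\ee
Here $\sigma_\Lambda$ is smooth and convex, vanishes for negative arguments, and obeys $x-1/\Lambda\le\sigma_\Lambda(x)\le x$ for $x\ge0$. The NEC holds, and $0\le\gamma\le\gamma_0$. Both weights decrease, so both kernels are bounded by $z_0$.

Let $\Lambda\to\infty$ at fixed $N$. On $I_j$ we have $\zeta/\Lambda^j\to z-j$. Hence $w(x)/w(y)\to0$ if $y$ lies in an earlier interval than $x$. If both lie in $I_j$ with $j\ge1$, then
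\be
\frac{w(x)}{w(y)}\to\Big(\frac{y-j}{x-j}\Big)^p,\qquad p_T=3,\quad p_V=1+\gamma_0 .
\ee
For $x\in I_j$ the limiting kernel $G_\infty(z,x)$ is therefore never larger than $\ell$, and it vanishes if $z$ lies in an earlier interval. If $z$ lies in a later interval and $j\ge1$, it equals $(x-j)/(p+1)$.

Next we locate the lightest vector meson. The function $\phi=\sqrt{w_V}\,\psi$ is the top eigenfunction, with eigenvalue $1/m^2$, of the symmetric kernel
\be
K(z,x)=\int_0^{\min(z,x)}\frac{\sqrt{w_V(z)w_V(x)}}{w_V(y)}\,dy\le z_0 .
\ee
By bounded convergence, $K$ tends in Hilbert--Schmidt norm to a kernel that is block diagonal in the $I_j$. The first $N$ blocks have norm at most $1$. By scaling, the last has norm $\kappa_0\ell^2$, with $\kappa_0>0$ depending only on $\gamma_0$.

Choose $\ell$ so that $\kappa_0\ell^2>1$. Then $1/m^2\to\kappa_0\ell^2$, and the weight of $\varrho=\phi^2$ outside $I_N$ tends to zero. Also $|\phi|=m^2|K\phi|\le m^2z_0^{3/2}$ stays bounded. So bounded convergence lets us replace $G$ by $G_\infty$ in $\int\varrho\,G^k1\,dz$, and restrict $z$ to $I_N$.

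For $z\in I_N$, the quantity $G_\infty^k1$ is a sum over sequences $N\ge j_1\ge\dots\ge j_k\ge0$, which label the intervals of the $k$ integration variables. There are $\binom{N-1}{k}$ strictly decreasing sequences that avoid $0$ and $N$. Each contributes exactly $[2(p+1)]^{-k}$. The other $O(N^{k-1})$ sequences contribute at most $\ell^{2k}$ each. As $\Lambda\to\infty$ we thus have
\be
\langle\tau_T^k\rangle=\Big(\frac N8\Big)^k+O(N^{k-1}),\qquad
\langle\tau_V^k\rangle=\Big(\frac{N}{2(2+\gamma_0)}\Big)^k+O(N^{k-1}).
\ee
Now let $N\to\infty$. The ratio tends to $[(2+\gamma_0)/4]^k$. The term $1/m^2$ in (\ref{rc}) stays bounded and becomes negligible. The variance of $\tau_T/N$ tends to zero, so Jensen's inequality is saturated as well.

\medskip\noindent{\bf Result 2.} {\it Consider all backgrounds obeying the NEC and $\gamma\le\gamma_0$, with $0\le\gamma_0\le2$. For the lightest vector meson with helicity $\pm1$,}
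\be
\sup\frac{\rg}{\rC}=\sup\frac{\rg}{\rF}=\frac{2+\gamma_0}4,\qquad
\sup\frac{\langle b^{2k}\rangle_{\rm grav}}{\langle b^{2k}\rangle_F}=\Big(\frac{2+\gamma_0}4\Big)^k .
\ee
{\it The exponential bound in (\ref{allQ}) is also optimal, at each fixed value of $\rF Q^2$.}
\medskip

Neither hypothesis can be dropped. The following examples have a wall at $z=1$, and their limits are taken as above.
\begin{itemize}
\item For $\zeta=\epsilon\tanh(z/\epsilon)$ and $Z=1$ the NEC fails. As $\epsilon\to0$ both kernels tend to $\min(z,x)$, so $\rg/\rF\to1$.
\item For $\zeta=z$ and $Z=(1+z/\epsilon)^{-\gamma_0}$ with $\gamma_0>2$, the limiting kernels obey $G_V\le4G_T/(2+\gamma_0)$. For small $\epsilon$ one then has $\rg>\rF$.
\end{itemize}

\subsection{A Lower Bound for the $\rho$ Meson}

Suppose that $Z$ is non-increasing. The NEC is not needed in this subsection. The lightest vector meson has no nodes, so we may take $\psi\ge0$. Then $w_V\psi'=m^2\int_z^{z_0}w_V\psi\ge0$, and $\psi$ is non-decreasing.

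For helicity $\pm1$ and a cutoff $L<z_0$, define
\be
P(z)=\int_z^Lw_V\psi^2\,dx,\qquad u_{T,V}(z)=\frac1{w_{T,V}(z)}\int_z^Lw_{T,V}\,dx,\qquad Y=\frac{u_V^3}{u_T}.
\ee
Since $(G1)'=u$, the integrals $\int_0^LPu_{T,V}\,dz$ increase to $\langle\tau_{T,V}\rangle$ as $L\to z_0$.

Monotonicity of $\psi$ gives $P\ge\psi^2w_Vu_V$, that is, $P'/P\ge-1/u_V$. From $u'=-1-uw'/w$ and $w_V^3/w_T=Z^3$ we get
\be
\frac{Y'}{Y}=\frac1{u_T}-\frac3{u_V}-3\frac{Z'}{Z}\ge\frac1{u_T}-\frac3{u_V}.
\ee
Adding the two inequalities, we find $(PY)'\ge P\,(u_V-4u_T)\,u_V^2/u_T^2$. Hence
\be
P\,(4u_T-u_V)+\frac{(PY)'}{16}\ \ge\ P\,\frac{(4u_T-u_V)^2(4u_T+u_V)}{16u_T^2}\ \ge\ 0 .
\ee
Integrate from $\epsilon$ to $L$. The product $PY$ is positive at $\epsilon$, and it vanishes at $L$, where $u_T$ and $u_V$ both behave as $L-z$. So $\int_\epsilon^LP(4u_T-u_V)\,dz\ge0$. Removing the cutoffs gives $4\langle\tau_T\rangle\ge\langle\tau_V\rangle$.

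To convert this to $\rC$, note that $w_V(z)G_V(z,x)$ is symmetric and that $\psi(z)^2+\psi(x)^2\ge2\psi(z)\psi(x)$. Therefore
\be
\langle\tau_V\rangle=\iint w_V(z)G_V(z,x)\,\psi(z)^2\,dz\,dx\ \ge\ \int w_V\psi\,G_V\psi\,dz=\frac1{m^2}.
\ee
Thus $\rF\ge6/m^2$, and by (\ref{rc}) $\rF\ge\frac67\rC$.

\medskip\noindent{\bf Result 3.} {\it If $Z$ is non-increasing, the lightest vector meson with helicity $\pm1$ has $\rg\ge\frac14\rF\ge\frac3{14}\rC$. If $Z$ is constant and the NEC holds, then}
\be\label{window}
\frac12\le\frac{r_{\rm grav}}{r_F}\le\frac1{\sqrt2}.
\ee
We do not claim that the lower constant is optimal.

\subsection{Particular Models}

{\it Hard wall.} Here $c=1/2$ for all mesons, whatever the profile of chiral symmetry breaking. The published $\rC=0.53$~fm$^2$ for the $\rho$ corresponds to $\rF\approx0.465$~fm$^2$. Equation (\ref{window}) then confines $\rg$ between about $0.12$ and $0.23$~fm$^2$. The published value is $0.21$~fm$^2$, so the hard wall comes within about $10\%$ of the largest ratio that the NEC allows.

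{\it Soft wall.} With a string-frame dilaton $\Phi=\kappa^2z^2$~\cite{KKSS}, the weights are $w_V=e^{-\Phi}/z$ and $w_T=e^{-2\Phi}/z^3$. Then $R\propto(1+2\kappa^2S)\ln(1+2\kappa^2S)$. This is convex and vanishes at $S=0$, so $R/S$ increases and $c=1/2$.

This model provides an analytic check. Take $w_T=e^{-\mu\Phi}/z^3$ with general $\mu$. The $\rho$ has $P=(1+\Phi)e^{-\Phi}$, and $\int Pu\,dz$ gives
\be
\langle\tau_V\rangle=\frac3{8\kappa^2},\qquad
\langle\tau_T\rangle=\frac1{4\kappa^2}\int_0^\infty\frac{dx}{(1+x)^2}\left[\frac1{1+\mu x}+\frac1{(1+\mu x)^2}\right].
\ee
For $\mu=2$ the ratio is $\frac43(1-\ln2)\approx0.41$, which lies between $1/4$ and $1/2$. For $\mu=1$ one has $R=z^2$, condition (\ref{cond}) holds only with $c=1$, and the ratio is $5/9$.

{\it Sakai--Sugimoto model.} The vertex calculation applies to the Yang--Mills term of the D8-brane action, with the pion contained in $B_z$. The Chern--Simons term has no vertex with three isovector fields and does not involve the metric.

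Let $y$ be the coordinate along the brane, with the tip at $y=0$. Put $\Omega=1+y^2$ and $M_{KK}=1$. The vector~\cite{SS} and spin-2~\cite{BMT} equations are
\be
\Omega^{1/3}\partial_y(\Omega\,\partial_yV)=Q^2V,\qquad
\Omega^{1/3}y^{-1}\partial_y(y\,\Omega\,\partial_y{\cal H})=Q^2{\cal H}.
\ee
With $dz=-\Omega^{-2/3}dy$ these take the form (\ref{profile}), with $w_V=\Omega^{1/3}$ and $w_T=y\,\Omega^{1/3}$. The space is not asymptotically AdS, but Result~1 for a given $c$ uses only the weights. We find $S=\operatorname{arccot}y$ and $R=1/y=\tan S$. Since $\tan S/S$ increases, $c=1/2$ again.

{\it Einstein-dilaton models.} In improved holographic QCD~\cite{GKN} and in Ref.~\cite{BB}, Einstein's equations give $\zeta''=\frac49\zeta\Phi'^2$. A Yang--Mills term with the string-frame factor $e^{-\Phi}$, as used in Ref.~\cite{BB}, has $Z=e^{-\Phi/3}$. Then $\gamma=\zeta\Phi'/3\zeta'$ and $\zeta\zeta''/\zeta'^2=4\gamma^2$.

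The second expression in (\ref{test}) is now $2+\gamma-4\gamma^2$, which never exceeds $33/16$. If $\gamma\le\gamma_0\le2$, we may therefore take
\be
c=\frac{33}{65-16\gamma_0}.
\ee
The dilaton potential, normalized to $12$ in AdS, equals $12\zeta'^2-3\zeta\zeta''=12\zeta'^2(1-\gamma^2)$. So {\it every} such model whose potential keeps the AdS sign has $\gamma\le1$ and obeys Result~1 with $c=33/49$. We do not claim that this constant is optimal.

Model II of Ref.~\cite{BB} has $\gamma=z\sqrt{9+4z^2}/(3+4z^2)$ in suitable units, whose maximum is $\sqrt{9/32}$. Its $\rho$ meson therefore has $0.25\le\rg/\rF<0.59$.

\section{FINAL COMMENTS}

We have seen that the gravitational compactness of mesons does not depend on the hard wall, on the choice of state, or on looking only at small $Q^2$. It holds whenever $w_V/w_T$ grows toward the infrared. The null energy condition fixes the size of the effect: at constant gauge coupling the mean square radius is reduced by at least a factor of two, and no larger factor holds in all backgrounds.

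The bound can be tested. For the pion, a charge radius of $0.66$~fm implies $r_{\rm grav}\le0.47$~fm in every model with $c=1/2$. The factorized two-body picture instead requires $r_{\rm grav}/r_F\ge1/\sqrt2$~\cite{Xu}, so the two allowed ranges meet at a single point.

Present extractions fall on both sides. Reference~\cite{Xu} finds $0.79(3)$ using the factorized ansatz. It quotes $0.49$--$0.59$ for the analysis of $\gamma^*\gamma\to\pi^0\pi^0$ in Ref.~\cite{KST}. A ratio firmly above $1/\sqrt2$ would rule out all models with $c=1/2$ at once, whatever their warp factor or scalar potential.

The proofs do not cover $1/N_c$ corrections, higher-derivative couplings, or nucleons with a bulk Pauli term. Nor do they cover V-QCD~\cite{Hipp}, where the flavor fields propagate in an effective metric different from the graviton's. Extending the comparison to these cases, and finding the best lower constant in (\ref{window}), remain open.

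\end{document}
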